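# Pinching in shear coordinates: a short proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roger proved that, when a multicurve is pinched, convergence in the augmented Teichmüller space is equivalent to the convergence of certain sums of shear coordinates. We derive both implications from one elementary estimate on nonnegative $2\times2$ matrices. The proof also gives a convergence criterion in shear coordinates alone, with no hypothesis on lengths. A separate count of polygon sides proves Roger's companion theorem on Ptolemy groupoids without checking the relations case by case.

## 1. Introduction

Let $S$ be an oriented surface of finite type with at least one puncture and $\chi(S)<0$. Let $\mathcal T(S)$ be its Teichmüller space of complete finite-area hyperbolic metrics. We write $\ell_m(\alpha)$ for the geodesic length of a closed curve $\alpha$, taken to be $0$ if $\alpha$ is null-homotopic or peripheral.

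Let $\gamma=\gamma_1\cup\dots\cup\gamma_l$ be a multicurve: its components are disjoint, pairwise non-homotopic simple closed curves, none null-homotopic or peripheral. Put $\ell_m(\gamma)=\max_i\ell_m(\gamma_i)$. We regard $S_\gamma=S\smallsetminus\gamma$ as a possibly disconnected punctured surface. Each of its components has negative Euler characteristic.

As in [R2, §2.2], a sequence $m_j\in\mathcal T(S)$ converges to $m_\infty\in\mathcal T(S_\gamma)$ in the augmented Teichmüller space $\overline{\mathcal T(S)}$ if
$$\ell_{m_j}(\alpha)\to\ell_{m_\infty}(\alpha)\quad\text{for every simple closed curve }\alpha\subset S_\gamma .$$

Let $\lambda$ be any ideal triangulation of $S$, in minimal position with $\gamma$. Self-folded triangles are allowed. The multicurve cuts the edges of $\lambda$ into *segments*, whose isotopy classes form an ideal triangulation $\lambda_\gamma$ of $S_\gamma$ (see §2.2). For $f\in\lambda_\gamma$ and $m\in\mathcal T(S)$, put
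$$\theta_f(m)=\sum_{e\in\lambda}k(e,f)\,s_e(m),$$
where $s_e(m)$ is the logarithmic shear along $e$, and $k(e,f)$ is the number of segments of $e$ in the class $f$. In Roger's notation, $\exp\theta=\Theta_{\gamma,\lambda}\circ x_\lambda$.

**Theorem A** (Roger [R2, Theorem 3]). *Let $m_j\in\mathcal T(S)$, and let $m_\infty\in\mathcal T(S_\gamma)$ have logarithmic shear vector $y\in\mathbb R^{\lambda_\gamma}$. The following are equivalent:*

*(i) $m_j\to m_\infty$ in $\overline{\mathcal T(S)}$;*

*(ii) $\ell_{m_j}(\gamma)\to0$ and $\theta(m_j)\to y$.*

Roger states the theorem for families $m_t$ with $t\to0$. That form follows by applying Theorem A to every sequence $t_j\to0$.

### Previous work

The only earlier proof I know is Roger's, which consists of two separate arguments.

- The implication (i)⇒(ii) is [R1, Proposition 6]. It uses geometric convergence of lifted ideal triangles, together with Bonahon's estimate for shearing cocycles [B, Lemma 8].
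- The implication (ii)⇒(i) is [R2, Appendix B]. It starts from a geometric lemma on the divergence of shearing cocycles, left there as an exercise. It then expands traces as sums over paths in "domino diagrams", and determines which monomials survive by comparing the turns of a curve with those of $\gamma$.

Roger's description was used by Šarić [S] in his study of the Weil–Petersson metric.

### What is new

We prove a two-sided matrix estimate, valid on all of $\mathcal T(S)$, by applying the arithmetic–geometric mean inequality to the trace of a boundary curve. This estimate gives (ii)⇒(i) at once. The other implication then follows by compactness. We need no geometric limits, cocycle estimates, divergence lemma or expansion into monomials, and we assume no result of [R1] or [R2].

The matrices we use are the standard ones of Thurston and Fock. They underlie Roger's diagrams, and Penner and McShane [PM] used them to detect short curves. The easy inequality (5) below is also implicit in the proof of [R1, Lemma 7].

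Section 2 sets up notation, and Section 3 proves Theorem A and the criterion without lengths. Section 4 treats the remaining results of [R2] and is not needed for Theorem A.

## 2. Set-up

### 2.1. Three classical facts

Let $\tau$ be an ideal triangulation of a punctured surface $\Sigma$. A closed curve is *normal* if it is transverse to $\tau$, crosses at least one edge, and never leaves a triangle through the side by which it entered. An oriented normal curve therefore turns left or right in each triangle. Every closed curve that is not null-homotopic is homotopic to a normal one. Put
$$D(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

We use the following facts, none of which involves degeneration. See [T, FG] for the first two and, for example, [Ham] for the third.

**(F1)** A vector in $\mathbb R^\tau$ is the shear vector of a point of $\mathcal T(\Sigma)$ if and only if its sum over the edge-ends at each puncture is zero.

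**(F2)** Suppose a normal curve $\alpha$ crosses edges with shears $s_1,\dots,s_k$, and makes the turn $T_i\in\{L,R\}$ after the $i$-th crossing. Then
$$2\cosh\frac{\ell_m(\alpha)}2=\operatorname{tr}\big(D(s_1)T_1\cdots D(s_k)T_k\big).$$

**(F3)** A point $m\in\mathcal T(\Sigma)$ is determined by the function $\alpha\mapsto\ell_m(\alpha)$ on simple closed curves.

To fix conventions, we recall why (F2) holds. Leave the triangle $(-1,0,\infty)$ of the upper half-plane through the side $(0,\infty)$. If the shear is $s$, the next triangle is $(0,e^s,\infty)$. The maps $D(s)L$ and $D(s)R$ carry the first triangle to the second. They carry $(0,\infty)$ to the left exit $(e^s,\infty)$ and the right exit $(0,e^s)$, respectively. So the product in (F2) is the holonomy of $\alpha$.

### 2.2. Strips and their matrices

We recall the construction of $\lambda_\gamma$ from [R1], with its justification. In each triangle of $\lambda$, the multicurve consists of disjoint arcs cutting off corners. In $S_\gamma$ these arcs become ideal vertices. The triangle thus falls into some ideal bigons and one *central* ideal triangle, which has one side on each side of the original triangle.

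Each segment has two sides, so the bigons link up in chains. No chain closes up, since it would form an annular component of $S_\gamma$. The segments are therefore partitioned into *strips*: maximal sequences of $n\ge1$ segments in which consecutive ones bound a bigon.

Collapsing each strip to one arc decomposes $S_\gamma$ into the central triangles. The resulting arcs are essential and pairwise non-isotopic, because they become distinct geodesics when hyperbolic ideal triangles are glued in this pattern with zero shears. Hence $\lambda_\gamma$ is an ideal triangulation, and its edges correspond to the strips.

A *directed edge* is an edge $f\in\lambda_\gamma$ with a direction in which to cross it. Before the collapse, crossing $f$ means crossing the segments of its strip in order. Let $s_1,\dots,s_n$ be the $m$-shears of the edges of $\lambda$ containing these segments, and let $T_1,\dots,T_{n-1}$ be the turns between them. Then $\theta_f=s_1+\dots+s_n$. Define
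$$M_f=M_f(m)=D(s_1)\,T_1\,D(s_2)\cdots T_{n-1}\,D(s_n)\in \mathrm{SL}_2(\mathbb R).$$

We compare matrices entry by entry. A product of nonnegative matrices is monotone in each factor, and $L,R\ge I$. Therefore
$$M_f\ge D(\theta_f).\tag{1}$$

Now let $\alpha\subset S_\gamma$ be normal for $\lambda_\gamma$, with directed edges $f_1,\dots,f_k$ and turns $V_1,\dots,V_k\in\{L,R\}$. Before the collapse, $\alpha$ runs alternately through strips and central triangles. A turn in a central triangle is the same turn in the surrounding triangle of $\lambda$. Applying (F2) on $S$ and on $S_\gamma$ gives
$$2\cosh\frac{\ell_m(\alpha)}2=\operatorname{tr}\big(M_{f_1}V_1\cdots M_{f_k}V_k\big),\tag{2}$$
$$2\cosh\frac{\ell_{m_\infty}(\alpha)}2=\operatorname{tr}\big(D(y_{f_1})V_1\cdots D(y_{f_k})V_k\big).\tag{3}$$

## 3. Proof of Theorem A

The key point is that (1) is nearly an equality when $\gamma$ is short.

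**Lemma.** *Let $m\in\mathcal T(S)$ and $\varepsilon=2\cosh(\ell_m(\gamma)/2)-2$. For every directed edge $f$,*
$$D(\theta_f)\ \le\ M_f\ \le\ (1+\varepsilon^2)\,D(\theta_f)+\begin{pmatrix}0&\varepsilon\\ \varepsilon&0\end{pmatrix}.\tag{4}$$

*Proof.* Write $M_f=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Cross $f$ and keep turning left in $\lambda_\gamma$ until the path closes up. This curve goes once around a puncture of $S_\gamma$. In $S$ it is peripheral or homotopic to some $\gamma_i$, so (2) gives
$$\operatorname{tr}(M_fN)\le2+\varepsilon,\qquad\text{where } N=L\,M_{f_2}L\cdots M_{f_k}L .$$

Put $u=\theta_{f_2}+\dots+\theta_{f_k}$ and $v=e^{u/2}$. (If $k=1$, then $N=L$ and $u=0$.) Apply (1) to the factors of $N$, and replace by $I$ every $L$ but the first, or every $L$ but the last. This gives $N\ge LD(u)$ and $N\ge D(u)L$. The upper right entries of these two matrices are $v^{-1}$ and $v$, one of which is at least $1$. Hence
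$$N\ge\begin{pmatrix}v&1\\0&v^{-1}\end{pmatrix}.$$
Since $ad=1+bc\ge1$, we obtain
$$2+\varepsilon\ \ge\ av+dv^{-1}+c\ \ge\ 2\sqrt{ad}+c\ \ge\ 2+c .$$
Thus $c\le\varepsilon$. Turning right instead of left gives $b\le\varepsilon$ in the same way.

It follows that $ad\le1+\varepsilon^2$. By (1), $d\ge e^{-\theta_f/2}$ and $a\ge e^{\theta_f/2}$. Hence $a\le(1+\varepsilon^2)e^{\theta_f/2}$ and $d\le(1+\varepsilon^2)e^{-\theta_f/2}$. ∎

We now show that (i) and (ii) are both equivalent to

*(iii) $M_f(m_j)\to D(y_f)$ for every directed edge $f$.*

**(ii)⇒(iii).** Both bounds in (4) tend to $D(y_f)$.

**(iii)⇒(i).** For every normal curve $\alpha\subset S_\gamma$, the right side of (2) tends to the right side of (3).

**(i)⇒(ii).** Each $\gamma_i$ is homotopic to a peripheral curve of $S_\gamma$, so (i) gives $\ell_{m_j}(\gamma)\to0$. It remains to show that the sequence $\theta(m_j)$ is bounded and that $y$ is its only limit point.

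Let $\alpha$ be a normal curve in $S_\gamma$ that crosses each edge $f$ exactly $w_f$ times. By (1) and $V_i\ge I$, the trace in (2) is at least $\operatorname{tr}D(\sum_f w_f\theta_f)$. That is,
$$\Big|\sum_{f\in\lambda_\gamma} w_f\,\theta_f(m)\Big|\le\ell_m(\alpha).\tag{5}$$

Every vector $w\in\{2,4\}^{\lambda_\gamma}$ is the vector of crossing numbers of a finite disjoint union of simple normal curves. Indeed, in a triangle with side weights $p,q,r$, draw $(p+q-r)/2\ge0$ parallel arcs between the sides of weights $p$ and $q$. Do the same at the other corners, and join the arcs across the edges.

By (i), each of these curves has bounded $m_j$-length. By (5), $\sum_f w_f\theta_f(m_j)$ is therefore bounded for each such $w$. Subtracting the sums for two vectors that differ only at $f$ shows that $\theta_f(m_j)$ is bounded.

Suppose that $\theta(m_j)\to y'$ along a subsequence. The curves around the punctures of $S_\gamma$ have $m_j$-length tending to $0$, so (5) shows that $y'$ sums to zero at each puncture. By (F1), $y'$ is the shear vector of some $m'\in\mathcal T(S_\gamma)$. By the implication (ii)⇒(i), already proved, the subsequence converges to $m'$. Thus $m'$ and $m_\infty$ give the same length to every simple closed curve. By (F3), $m'=m_\infty$, and so $y'=y$. ∎

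### A criterion without lengths

Condition (iii) can be written directly in terms of the shears.

**Corollary.** *For a directed edge $f$ with strip data $s_1,T_1,\dots,T_{n-1},s_n$, put $p_i=s_1+\dots+s_i$. Then $m_j\to m_\infty$ if and only if, for every directed edge $f$, we have $p_n(m_j)\to y_f$ and, for $1\le i<n$,*
$$p_i(m_j)\to-\infty\ \text{ if }T_i=L,\qquad p_i(m_j)\to+\infty\ \text{ if }T_i=R.$$

*Proof.* We have $M_f=U_1\cdots U_{n-1}D(p_n)$, where $U_i=D(p_i)T_iD(-p_i)$ equals
$$\begin{pmatrix}1&e^{p_i}\\0&1\end{pmatrix}\text{ if }T_i=L,\qquad \begin{pmatrix}1&0\\e^{-p_i}&1\end{pmatrix}\text{ if }T_i=R.$$
The stated conditions say that $p_n\to y_f$ and that each $U_i\to I$. They therefore imply (iii). Conversely, (ii) and (iii) give $p_n\to y_f$ and $U_1\cdots U_{n-1}\to I$. Since $I\le U_i\le U_1\cdots U_{n-1}$, each $U_i\to I$. ∎

Divergences of this kind are the input to Roger's argument [R2, Lemma 16]. Here they are a consequence.

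**Example.** On the once-punctured torus, let $\gamma$ cross $e_1$, turn left, cross $e_2$ and turn right. Give $e_1,e_2,e_3$ the shears $t,-t,0$. Then $\theta=0$ for all $t$, and one strip has
$$M_f=D(-t)RD(t)=\begin{pmatrix}1&0\\e^t&1\end{pmatrix},\qquad 2+\varepsilon=\operatorname{tr}(M_fL)=2+e^t .$$
So the bound $c\le\varepsilon$ in the Lemma is attained, and the length condition in (ii) cannot simply be omitted.

## 4. The Ptolemy groupoid and the mapping class group

The Ptolemy groupoid $\mathrm{Pt}(\Sigma)$ has the ideal triangulations of $\Sigma$ as objects. It is generated by flips (diagonal exchanges), subject to the bigon, square and pentagon relations.

**Theorem B** (Roger [R2, Theorem 1]). *The map $\lambda\mapsto\lambda_\gamma$ sends each flip to a flip or an identity, and extends to a homomorphism $\pi_\gamma\colon\mathrm{Pt}(S)\to\mathrm{Pt}(S_\gamma)$.*

Roger checks each relation against the possible positions of $\gamma$. The existence of an extension also follows formally from the theorem of Harer and Penner [Har, P] that there is exactly one morphism between any two triangulations. The following proof uses neither that theorem nor a case analysis.

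*Proof.* A *cell decomposition* is a subset $\mu$ of an ideal triangulation that cuts the surface into ideal polygons. Let $\delta(\mu)=\sum(k-3)$, where the sum is over these polygons and $k$ is the number of sides. Let $G(\mu)$ be the graph of triangulations containing $\mu$, with flips as edges.

This graph is a point if $\delta=0$, an edge if $\delta=1$, and a square or a pentagon if $\delta=2$. Every flip lies in some $G(\mu)$ with $\delta(\mu)=1$. The defining relations say exactly that all closed paths in the graphs $G(\mu)$ with $\delta(\mu)\le2$ are trivial.

Make $\gamma$ and all arcs geodesic for one auxiliary metric. Let $\mu_\gamma$ be the set of isotopy classes of segments of $\mu$, so that $\mu\subset\lambda$ implies $\mu_\gamma\subset\lambda_\gamma$. We claim that $\mu_\gamma$ is a cell decomposition with
$$\delta(\mu_\gamma)\le\delta(\mu).\tag{6}$$

The multicurve meets a $k$-gon of $\mu$ in disjoint chords, each joining two distinct sides. Cut along one chord and regard its two copies as ideal vertices. This gives a $k'$-gon and a $k''$-gon, with $k',k''\ge2$ and $(k'-2)+(k''-2)=k-2$. After all the cuts, we have some bigons and $r$ polygons with $k_1,\dots,k_r\ge3$ sides, where $\sum(k_i-2)=k-2$. Hence $r\ge1$ and
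$$\sum_i(k_i-3)=k-2-r\le k-3.$$
Collapsing the bigons as in §2.2 proves the claim.

The map $\lambda\mapsto\lambda_\gamma$ sends vertices of $G(\mu)$ to vertices of $G(\mu_\gamma)$. By (6) with $\delta(\mu)=1$, each flip goes to a flip or an identity. By (6) with $\delta(\mu)\le2$, each relation goes to a closed path in a graph $G(\mu_\gamma)$ with $\delta(\mu_\gamma)\le2$. Such a path is trivial. ∎

The other results announced in [R2] are formal consequences, which we record for completeness. Minimal position is unique up to isotopy, so every mapping class $h$ satisfies
$$h(\lambda_\gamma)=(h\lambda)_{h\gamma}.\tag{7}$$
Write $[\lambda,\lambda']$ for the unique morphism from $\lambda'$ to $\lambda$. Write $x_\lambda$ for the exponential shear coordinates, and $\Phi_{\lambda\lambda'}$ for the usual rational change of coordinates, which is continuous on the positive orthant.

**The cutting homomorphism** [R2, Theorem 2]. Suppose that $h$ preserves $\gamma$, and let $\zeta(h)$ be its restriction to $S_\gamma$. By (7),
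$$\pi_\gamma[h\lambda,\lambda]=[\zeta(h)\lambda_\gamma,\lambda_\gamma].$$
If $h$ is a product of Dehn twists about the $\gamma_i$, then $\zeta(h)=1$, so $[h\lambda,\lambda]\in\ker\pi_\gamma$. These two statements are the commutativity of Roger's diagram.

**Changes of coordinates** [R2, Proposition 4]. Suppose that $m_j\to m_\infty$. By Theorem A for $\lambda$ and for $\lambda'$, the sequences
$$\Theta_{\gamma,\lambda}\circ\Phi_{\lambda\lambda'}\big(x_{\lambda'}(m_j)\big)\quad\text{and}\quad\Phi_{\lambda_\gamma\lambda'_\gamma}\circ\Theta_{\gamma,\lambda'}\big(x_{\lambda'}(m_j)\big)$$
both tend to $x_{\lambda_\gamma}(m_\infty)$.

**The action on the strata** [R2, Theorem 5]. Let $h$ be any mapping class and let $m\in\mathcal T(S_\gamma)$. Then $h$ is an isometry from $h^*m$ to $m$. By (7), it carries $\lambda_{h^{-1}\gamma}$ to $(h\lambda)_\gamma$. If $\mathrm I_h$ denotes the resulting relabelling of coordinates, then
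$$x_{\lambda_{h^{-1}\gamma}}(h^*m)=\mathrm I_h\circ\Phi_{(h\lambda)_\gamma\,\lambda_\gamma}\big(x_{\lambda_\gamma}(m)\big).$$
So $h$ acts on each stratum by a rational map. When $h$ preserves $\gamma$, (7) shows that this is the rational map associated with $\zeta(h)$.
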